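\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Reg}{\mathfrak{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\oc}{\overline{c}}
\newcommand{\uc}{\underline{c}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}

\title[Stability of nonlocal curvature flows without uniform continuity]{Uniqueness and stability of nonlocal curvature flows without uniform continuity}
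\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the comparison principle for the level set flow of every curvature that is monotone, translation invariant and continuous on $C^2$ sets, in any dimension. We deduce that convergence of such curvatures implies convergence of their flows. This removes the uniform continuity, the symmetry and the uniform bounds from the stability theorem of Cesaroni, De Luca, Novaga and Ponsiglione. The class $C^2$ is sharp: if continuity is required only on $C^{2,\beta}$ sets, for any $\beta>0$, then both uniqueness and stability can fail. The main tool is a theorem on the interposition of $C^2$ functions between a semiconvex function and the translates of a semiconcave one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mean curvature flow \cite{ES,CGG}, its fractional counterpart \cite{I} and many other motions of sets are described by the level set equation
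\begin{equation}\label{eq}
\begin{cases}
\partial_t u(x,t)+|\D u(x,t)|\,\HH\big(x,\{u(\cdot,t)\ge u(x,t)\}\big)=0,\\
u(\cdot,0)=u_0 .
\end{cases}
\end{equation}
Chambolle, Morini and Ponsiglione \cite{CMP} studied \eqref{eq} for an abstract curvature $\HH$, defined on sets of class $C^{\ell,\beta}$ with $\ell\ge2$. They assume three axioms: monotonicity, translation invariance and continuity. Together with a bound on large balls, these give a global viscosity solution. For uniqueness they need more: either $\HH$ is of first order, or it satisfies a uniform continuity condition, called (C') below. They leave open which continuity assumption is really needed. The earlier theory of Slep\v{c}ev \cite{S} makes stronger continuity assumptions, and the extension to nonlinear velocities in \cite{DG} keeps the alternative of \cite{CMP}.

In the same framework, Cesaroni, De Luca, Novaga and Ponsiglione \cite[Theorem 3.2]{CDNP} proved that if $\HH^n\to\HH^\infty$, then the solutions of \eqref{eq} converge. They assume that every $\HH^n$ and the limit satisfy (C'), that the curvatures change sign under complementation, and that they obey uniform bounds on balls. The theorem is applied to fractional, Riesz and Minkowski type flows in \cite{CDNP}, and to supercritical fractional flows in \cite{DKP}.

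Here we show that, in the basic case $(\ell,\beta)=(2,0)$, none of these additional assumptions is needed. The three axioms alone imply the comparison principle (Theorem \ref{thm:CP}), and convergence of the curvatures implies convergence of the flows (Theorem \ref{thm:stab}). The only remaining hypothesis is the bound on large balls for the limit, which keeps its flow from blowing up. For every other choice of $(\ell,\beta)$ we remove all the additional assumptions except (C') for the limit. That one cannot be dropped: Theorem \ref{thm:counter} gives a bounded symmetric curvature with infinitely many Lipschitz solutions, and an approximating sequence whose flows do not converge. Thus the three axioms imply uniqueness and stability if and only if $(\ell,\beta)=(2,0)$.

Let us explain the method. The second order comparison principle of \cite{CMP} relies on Jensen's lemma. The perturbation made there deforms sets that are not of class $C^2$, and (C') controls the resulting error. We use only translations, which cost nothing. In Section \ref{sec:inter} we prove that, if a semiconvex function lies below the translates of a semiconcave function, then for a dense set of translations a $C^2$ function fits between the two (Theorem \ref{thm:inter}). In Section \ref{sec:CP} this function provides one $C^2$ set which tests both the subsolution and the supersolution.

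Interposition is a known route to first order comparison principles \cite{Ca,CMP}. It rests on Ilmanen's lemma \cite{Il,FZ}, which gives a $C^{1,1}$ function and in general nothing better. To reach $C^2$ we need a measure estimate for differences (Lemma \ref{lem:cover}). Its proof uses Macbeath regions and minimal caps, tools that we take from the cap covering theorems of \cite{ELR,BL}. The stability theorem is then proved in Section \ref{sec:stab} by the relaxed limits of Barles and Perthame \cite{BP}. The counterexample of Section \ref{sec:counter} exploits the irregularity of typical convex bodies, in the spirit of \cite{Z}.

Our results are qualitative, and translation invariance is essential to the proofs. Curvatures that violate the continuity axiom, such as crystalline ones or the unregularized Minkowski curvature, are not covered; see \cite{ACM} for a recent distributional approach to their stability.

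\section{Level set formulation}\label{sec:level}

We recall the setting of \cite{CMP,CDNP} and prove two lemmas on subsolutions.

\subsection{Nonlocal curvatures}
Fix $d\ge2$, an integer $\ell\ge2$ and $\beta\in[0,1]$. We denote by $\Reg$ the family of closures of open subsets of $\Rd$ with compact $C^{\ell,\beta}$ boundary. We write $E_n\to E$ in $\Reg$ if $E_n=\Phi_n(E)$ for diffeomorphisms $\Phi_n$ tending to the identity in $C^{\ell,\beta}$.

\begin{definition}
A \emph{nonlocal curvature} is a real function $\HH(x,E)$ of $E\in\Reg$ and $x\in\partial E$ such that:
\begin{itemize}
\item[(M)] $\HH(x,F)\le\HH(x,E)$ if $E\subseteq F$ and $x\in\partial E\cap\partial F$;
\item[(T)] $\HH(x+y,E+y)=\HH(x,E)$ for all $y\in\Rd$;
\item[(C)] $\HH(x,E_n)\to\HH(x,E)$ if $E_n\to E$ in $\Reg$ and $x\in\partial E_n\cap\partial E$.
\end{itemize}
For nonlocal curvatures, $\HH^n\to\HH^\infty$ means that $\HH^n(x,E_n)\to\HH^\infty(x,E)$ for all $E_n,E,x$ as in (C).
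\end{definition}

By (T), in both limits we may replace $x$ on the left by points $x_n\in\partial E_n$ tending to $x$. Let $\oc(\rho)$ and $\uc(\rho)$ be the largest and the smallest of the numbers $\HH(x,\overline B_\rho)$ and $-\HH(x,\Rd\setminus B_\rho)$, for $x\in\partial B_\rho$. These functions of $\rho>0$ are continuous and nonincreasing. The following conditions will be assumed only when stated.
\begin{itemize}
\item[(B)] There is $K>0$ with $\uc(\rho)\ge-K\rho$ for $\rho\ge1$.
\item[(S)] $\HH=\widehat\HH$, where $\widehat\HH(x,E):=-\HH(x,\Rd\setminus\inte E)$.
\item[(C')] For each $R>0$ there is a modulus $\omega_R$ such that
$|\HH(x,E)-\HH(\Phi(x),\Phi(E))|\le\omega_R(\|\Phi-\mathrm{Id}\|_{C^{\ell,\beta}})$
whenever $E$ has interior and exterior tangent balls of radius $R$ at $x$, and the diffeomorphism $\Phi$ is the identity outside $B_1(x)$.
\item[(UB)] (For a sequence $\HH^n$.) Condition (B) holds with $K$ independent of $n$, and $\sup_n\oc^n(\rho)<\infty$ for every $\rho>0$.
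\end{itemize}

\subsection{Viscosity solutions}
A function of $(x,t)$ is \emph{constant outside a compact set} if, on each bounded time interval, it does not depend on $x$ for $|x|$ large. Initial data $u_0$ are always continuous and constant outside a compact set.

Fix a continuous nonincreasing $\gamma\ge\oc$. Following \cite{IS}, let $\mathcal F$ consist of the eventually constant $f\in C^\infty([0,\infty))$ with $f(0)=f'(0)=f''(0)=0$, $f''(r)>0$ for small $r>0$, and $f'(r)\gamma(r)\to0$ as $r\to0$. This family contains nondecreasing functions.

A \emph{test function} at $\hat z=(\hat x,\hat t)$, $\hat t>0$, is a function $\ffi\in C^\infty(\Rd\times\overline A)$, constant outside a compact set, where $A\subset(0,\infty)$ is a bounded open interval containing $\hat t$. If $\D\ffi(\hat z)=0$ we also require
\begin{equation}\label{adm}
|\ffi(x,t)-\ffi(\hat z)-\ffi_t(\hat z)(t-\hat t)|\le f(|x-\hat x|)+\omega(|t-\hat t|)
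\end{equation}
for some $f\in\mathcal F$ and some smooth $\omega$, positive on $(0,\infty)$, with $\omega(0)=\omega'(0)=0$.

\begin{definition}\label{def:visc}
An upper semicontinuous $u:\Rd\times[0,\infty)\to\R$, constant outside a compact set, is a \emph{subsolution} if, whenever $\ffi$ is a test function at $z=(x,t)$ and $u-\ffi$ attains its maximum at $z$:
\begin{itemize}
\item[(i)] $\ffi_t(z)\le0$ if $\D\ffi(z)=0$;
\item[(ii)] $\ffi_t(z)+|\D\ffi(z)|\,\HH(x,\{\ffi(\cdot,t)\ge\ffi(z)\})\le0$ if $\ffi(z)$ is a regular value of $\ffi(\cdot,t)$.
\end{itemize}
A function $v$ is a \emph{supersolution} if $-v$ is a subsolution for $\widehat\HH$. A function $u$ is a \emph{solution} of \eqref{eq} if its upper envelope $u^*$ is a subsolution, its lower envelope $u_*$ is a supersolution, and $u^*(\cdot,0)\le u_0\le u_*(\cdot,0)$.
\end{definition}

Note that $\widehat\HH$ is a nonlocal curvature with the same $\oc$ and $\uc$. Hence statements on subsolutions transfer to supersolutions. We say that $\HH$ satisfies the \emph{comparison principle} if $u(\cdot,0)\le v(\cdot,0)$ implies $u\le v$, for every subsolution $u$ and supersolution $v$. In this case \eqref{eq} has at most one solution, and it is continuous. We quote the following result of \cite{CMP}, in the form of \cite[Theorems 2.8 and 2.9]{CDNP}.

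\begin{theorem}\label{thm:known}
If a nonlocal curvature satisfies {\rm(B)}, then \eqref{eq} has a solution for every $u_0$. If it also satisfies {\rm(C')}, then it satisfies the comparison principle.
\end{theorem}

\subsection{Barriers and test sets}
Parts (a) and (b) of the next lemma are variants of \cite[Lemma 2.7]{CDNP}.

\begin{lemma}\label{lem:balls}
Let $u$ be a subsolution, $x_0\in\Rd$, $\lambda\in\R$, $0\le t_0<t_1$, and let $\rho\in C^1([t_0,t_1])$ be positive.
\begin{itemize}
\item[(a)] If $\rho'<-\oc(\rho)$ and $u(\cdot,t_0)\le\lambda$ in $B_{\rho(t_0)}(x_0)$, then $u(\cdot,t)\le\lambda$ in $B_{\rho(t)}(x_0)$ for $t_0<t<t_1$.
\item[(b)] If $\rho'>-\uc(\rho)$ and $u(\cdot,t_0)\le\lambda$ outside $\overline B_{\rho(t_0)}(x_0)$, then $u(\cdot,t)\le\lambda$ outside $\overline B_{\rho(t)}(x_0)$ for $t_0<t<t_1$.
\end{itemize}
Conversely, a function that satisfies {\rm(a)} for all such data with $t_0>0$ satisfies condition {\rm(i)} of Definition \ref{def:visc}, for any choice of $\gamma$.
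\end{lemma}

\begin{proof}
To prove (a) we may take $\rho$ smooth. Let $M>\lambda$ bound $u$ from above for $t\le t_1$, and let $\e>0$ be small. Choose a smooth $\theta$ with $\theta=\lambda$ on $(-\infty,-2\e]$, $\theta=M$ on $[-\e,\infty)$, and $\theta'>0$ in between. We take it so flat at $-2\e$ and $-\e$ that $|\theta(s)-\theta(s_0)|\le f(|s-s_0|/2)$ whenever $\theta'(s_0)=0$, for some nondecreasing $f\in\mathcal F$. Then
\[
\ffi(x,t):=\theta\big(|x-x_0|-\rho(t)\big)+\frac{\e}{t_1-t}
\]
satisfies \eqref{adm} wherever $\D\ffi=0$. If $\sup(u-\ffi)>0$, the supremum is attained at a time in $(t_0,t_1)$. If $\theta'=0$ at the maximum point, then $\ffi_t>0$ contradicts (i). Otherwise the superlevel set of $\ffi$ is the complement of a ball of radius $r$, with $|r-\rho|\le2\e$. Then (ii) gives $-\rho'-\oc(r)<0$, which is false for small $\e$. So $u\le\ffi$, and we let $\e\to0$. For (b), use a nonincreasing $\theta$ that passes from $M$ to $\lambda$ on $[\e,2\e]$.

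For the converse, let $u-\ffi$ be maximal at $\hat z$, with $\D\ffi(\hat z)=0$ and $\alpha:=\ffi_t(\hat z)>0$. Put $\Gamma:=1+\max\{\oc,0\}$ and $s(r):=\frac12\int_0^r\Gamma^{-1}$. The function $f$ in \eqref{adm} satisfies $f'\Gamma\to0$, so $f(r)=o(s(r))$. Hence, for small $r$ and $s=s(r)$, we have $u(\cdot,\hat t-s)\le u(\hat z)-\alpha s/2$ in $B_r(\hat x)$. The solution of $\rho'=-\Gamma(\rho)$ with $\rho(\hat t-s)=r$ is positive for $t<\hat t+s$. So (a) gives $u(\hat z)\le u(\hat z)-\alpha s/2$, which is absurd.
\end{proof}

In particular, Definition \ref{def:visc} does not depend on $\gamma$. Taking $\rho(t)=R-Ct$ in (a), with $C>\oc(1)$ and $R$ large, we also see that neither the supremum of a subsolution nor its value at spatial infinity can exceed its initial value.

\begin{lemma}\label{lem:test}
Let $(\ell,\beta)=(2,0)$. Let $u$ be a subsolution and $z=(x,t)$ with $t>0$. Let $\ffi$ be of class $C^2$ near $z$, and let $u-\ffi$ have a local maximum at $z$. Suppose that $g\in C^2(\Rd)$ is constant outside a compact set, has $0$ as a regular value, coincides with $\ffi(\cdot,t)-\ffi(z)$ near $x$, and satisfies $\{u(\cdot,t)\ge u(z)\}\subseteq\{g\ge0\}$. Then
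\[
\ffi_t(z)+|\D\ffi(z)|\,\HH(x,\{g\ge0\})\le0 .
\]
\end{lemma}

\begin{proof}
Assume $u(z)=0$ and put $\alpha:=\ffi_t(z)$. Fix a smooth function $q$, equal to $|y-x|^2$ near $x$, positive for $y\ne x$, and constant outside a compact set. Mollify $g$, correct its $1$-jet at $x$, and add $2\e q$. This gives smooth functions $g_\e$, constant outside a compact set, such that
\[
g_\e(x)=0,\qquad \D g_\e(x)=\D g(x),\qquad g_\e\ge g+\e q,\qquad g_\e\to g\ \text{ in }C^2 .
\]
Fix a small $\e$ and, for $\Lambda$ large, let
\[
\psi(y,s):=\frac{e^{\Lambda g_\e(y)}-1}{\Lambda}+\alpha(s-t)+\Lambda(s-t)^2 .
\]
We claim that $u\le\psi$ for $s$ near $t$. For $y$ in a fixed ball $O$ around $x$,
\[
u(y,s)\le g(y)+\alpha(s-t)+C|s-t|\big(|y-x|+|s-t|\big)\le\psi(y,s).
\]
For small $\delta>0$, the closed set $\{g_\e\le\delta\}\setminus O$ lies in $\{g<0\}$. Since $u$ is upper semicontinuous and constant outside a compact set, $u\le-\delta'<0$ on it for $s$ near $t$. There $\psi\ge-1/\Lambda-|\alpha||s-t|\ge-\delta'$. Finally, on $\{g_\e>\delta\}$ the function $\psi$ tends uniformly to $+\infty$ with $\Lambda$. This proves the claim.

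Now (ii) gives $\alpha+|\D g(x)|\HH(x,\{g_\e\ge0\})\le0$. As $\{g_\e\ge0\}\to\{g\ge0\}$ in $\Reg$, we conclude by (C).
\end{proof}

\section{Interposition of $C^2$ functions}\label{sec:inter}

This section is independent of the previous one. Let $\Omega\subseteq\R^N$ be open and let $m\in C(\Omega)$. An \emph{$m$-pair} is a pair of bounded functions $u,v$ on $\R^N$, with $u$ semiconvex and $v$ semiconcave, such that
\[
u(y)+m(a)\le v(y+a)\qquad\text{for all }y\in\R^N,\ a\in\Omega .
\]
Here $u$ is semiconvex if $u+C|\cdot|^2$ is convex for some $C$. We call $a\in\Omega$ \emph{regular} for the pair if there is $\ffi\in C^2(\R^N)$ with
\begin{equation}\label{inter}
u+m(a)\le\ffi\le v(\cdot+a).
\end{equation}
By a partition of unity, it is enough to find such a $\ffi$ near each point.

\begin{theorem}\label{thm:inter}
Given countably many $m$-pairs, the points that are regular for all of them are dense in $\Omega$.
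\end{theorem}

\subsection{Three lemmas}
The first lemma reduces exact interposition to an approximate one.

\begin{lemma}\label{lem:glue}
Let $u\le v$ be continuous on $\R^N$, with $u$ locally semiconvex. Assume that, for every $\e>0$, each point of $Z:=\{u=v\}$ has a neighborhood with the following property: on every ball of radius $r$ contained in it, there is an affine $L$ with $u-\e r^2\le L\le v+\e r^2$. Then there is $\ffi\in C^2(\R^N)$ with $u\le\ffi\le v$.
\end{lemma}

\begin{proof}
The statement is local. Adding $\dist(\cdot,B_R)^2$ to $v$, we may assume that $g:=v-u$ is coercive, and it suffices to construct $\ffi$ near the compact set $Z$. By compactness there is a concave nondecreasing modulus $\omega$, with $0<\omega(r)\le1$ for $r>0$, such that the following holds for small $r$. If $g(y)\le r^2$, there is an affine $L$ with
\begin{equation}\label{approx}
u-\omega(r)^2r^2\le L\le v+\omega(r)^2r^2\qquad\text{in }B_{10r}(y).
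\end{equation}
Call $y$ \emph{$r$-close} if $g(y)\le\omega(r)r^2$. For $y$ near $Z$, fix an affine $T_y$ with $T_y(y)=u(y)$ and $u\ge T_y-C|\cdot-y|^2$ near $Z$. We write $F=O_r$ on a set if $|\D^jF|\le C\sqrt{\omega(r)}\,r^{2-j}$ there, for $j=0,1,2$.

\emph{Step 1: tangent planes.} Let $y$ be $r$-close, and let $L$ satisfy the inequalities \eqref{approx} in $B_r(y)$. Then $|L-T_y|(y)\le2\omega(r)r^2$. Also $T_y-L\le C\omega(r)r^2$ in the ball of radius $\sqrt{\omega(r)}\,r$ around $y$. Therefore $L-T_y=O_r$ in $B_{20r}(y)$. Applying this to two points and the same $L$, we get
\begin{equation}\label{compat}
T_y-T_{y'}=O_r\ \text{ in }B_{10r}(y)\qquad\text{if $y,y'$ are $r$-close and }|y-y'|\le9r .
\end{equation}

\emph{Step 2: local solutions.} Let $\rho(y)$ be the least $r\ge0$ such that $\overline B_r(y)$ contains an $r$-close point. The function $\rho$ is $1$-Lipschitz and vanishes exactly on $Z$. For small $r_0$, take a Whitney cover of $\{0<\rho<r_0\}$ by balls $B_i=B_{r_i/4}(y_i)$, with $r_i=\rho(y_i)$ and bounded overlap. Let $\chi_i$ be a subordinate partition of unity with $|\D^j\chi_i|\le Cr_i^{-j}$. Choose an $r_i$-close point $y_i'\in\overline B_{r_i}(y_i)$, and $L_i$ satisfying \eqref{approx} in $B_{10r_i}(y_i')$. Put $e_i:=\omega(r_i)^2r_i^2$ and
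\[
A_i:=B_i\cap\{u\ge L_i-e_i\},\qquad A_i':=B_i\cap\{v\le L_i+e_i\}.
\]
In $B_i$ we have $\rho>r_i/2$, and hence $g\ge\omega(r_i)r_i^2/8$. If $y\in A_i$ and $y+h\in A_i'$, semiconvexity gives
\[
(u-L_i)(y+h)\ge2(u-L_i)(y)-(u-L_i)(y-h)-C|h|^2\ge-3e_i-C|h|^2,
\]
so that $g(y+h)\le4e_i+C|h|^2$. For small $r_0$ it follows that $\dist(A_i,A_i')\ge c\sqrt{\omega(r_i)}\,r_i$. Hence there is a smooth $\zeta_i=O_{r_i}$ with $|\zeta_i|\le e_i$, equal to $e_i$ on $A_i$ and to $-e_i$ on $A_i'$. Since $A_i$ and $A_i'$ are disjoint, $\ffi_i:=L_i+\zeta_i$ satisfies $u\le\ffi_i\le v$ in $B_i$.

\emph{Step 3: gluing.} Set $\ffi:=\sum_i\chi_i\ffi_i$ on $\{0<\rho<r_0\}$ and $\ffi:=u$ on $Z$. Then $u\le\ffi\le v$. Intersecting balls have comparable radii, so Step 1 gives $\ffi-T_{y_i'}=O_{r_i}$ in $B_i$.

Let $z\in Z$, $y\in B_i$ and $r:=|y-z|\ge3r_i/4$. The points $z$ and $y_i'$ are $2r$-close, and their distance is at most $3r$. By \eqref{compat}, $\ffi-T_z=O_r$ at $y$. If instead $y\in Z$, then \eqref{compat} gives the same bound for $T_y-T_z$. Thus $\ffi$ is of class $C^2$, with $\D\ffi(z)=\D T_z$ and $\D^2\ffi(z)=0$ for $z\in Z$.
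\end{proof}

In the next two lemmas $Q\subset\R^N$ is a closed ball, and $k$ is a convex function, continuous on $Q$ and equal to $+\infty$ outside $Q$. We denote outer Lebesgue measure by $|\cdot|$.

\begin{lemma}\label{lem:cover}
Let $U,V:\R^N\to\R$ be bounded, and set
\begin{align*}
\Delta&:=\{b:\ U(y)-V(y+2b)>2k(b)\text{ for some }y\},\\
J(k)&:=\{x:\ U(y)-k(x-y)>V(y')+k(y'-x)\text{ for some }y,y'\}.
\end{align*}
Then $|\Delta|\le C_N|J(k)|$, where $C_N$ depends only on $N$.
\end{lemma}

\begin{proof}
We raise $k$ by cutting caps from its epigraph, and each cut removes a comparable portion of $J$. To a pair $(y,y')$ we associate the point
\[
P(y,y'):=\tfrac12\big(y'-y,\ U(y)-V(y')\big)\in\R^{N+1}.
\]
Let $g\ge k$ be convex and lower semicontinuous, with epigraph $K_g$. The Macbeath region of $P=(b,h)$ is the convex set $M_g(P):=K_g\cap(2P-K_g)$. Its volume is
\[
|M_g(P)|=\int\big(2h-g(b+e)-g(b-e)\big)^+\ud e ,
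\]
which is positive exactly when $b\in\inte\{g<\infty\}$ and $h>g(b)$. Put $\Pi(g):=\sup_{y,y'}|M_g(P(y,y'))|<\infty$.

\emph{Step 1: choice of a cap.} Suppose $\Pi(g)>0$. Choose $P=P(y,y')=(b,h)$ with $|M_g(P)|>\Pi(g)/2$, and let $\delta:=h-g(b)>0$. Among affine functions $L$ with $L(b)=h$, choose one that minimizes $\int(L-g)^+$. It exists because the integral is coercive in the slope. Differentiating in the slope shows that $b$ is the centroid of the bounded open convex set $S:=\inte\{g<L\}$.

By Minkowski's inequality for the centroid, the symmetric set $S_0:=(S-b)\cap(b-S)$ contains $(S-b)/N$. For $c\in S$, the point $c':=b-(c-b)/N$ thus lies in $S$, and $b=(c+Nc')/(N+1)$. Concavity gives $(L-g)(c)\le(N+1)\delta$. Therefore
\begin{equation}\label{macb}
|M_g(P)|\le2\int(L-g)^+\le2(N+1)\delta|S| .
\end{equation}
Define
\[
\Lambda:=8(N+1)^2(4N)^N,\qquad g':=\max\{g,L+\Lambda\delta\},\qquad T:=y+b+\tfrac12S_0 .
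\]
By convexity, $\{g'\neq g\}\subseteq b+(1+\Lambda)(\overline S-b)$. Hence
\begin{equation}\label{cost}
|\{g'\ne g\}|\le(1+\Lambda)^N|S|\le(1+\Lambda)^N(2N)^N|T| .
\end{equation}

\emph{Step 2: $T\subseteq J(g)\setminus J(g')$.} Let $x=y+b+e_0$ with $e_0\in S_0/2$, and put
\[
\lambda:=U(y)-L(b+e_0)=V(y')+L(b-e_0).
\]
Since $g<L$ at $b\pm e_0$, we have $U(y)-g(x-y)>\lambda>V(y')+g(y'-x)$. So $x\in J(g)$. To see that $x\notin J(g')$, we show that
\begin{equation}\label{sep}
U(\tilde y)-g'(x-\tilde y)\le\lambda\le V(\tilde y')+g'(\tilde y'-x)\qquad\text{for all }\tilde y,\tilde y'.
\end{equation}
Suppose that the first inequality fails. Put $c:=x-\tilde y$ and $H:=U(\tilde y)-\lambda$, so that $H>g(c)$ and $H>L(c)+\Lambda\delta$. The point $P':=P(\tilde y,y')$ is the midpoint of
\[
R_1:=(c,H)\in K_g\qquad\text{and}\qquad R_2:=\big(b-e_0,L(b-e_0)\big)\in K_g .
\]
In particular $R_1\in M_g(P')$. For $e\in S_0/4$ we have $R_2\pm2(e,\D L\cdot e)\in K_g$, and so $P'+(e,\D L\cdot e)\in M_g(P')$. Thus $M_g(P')$ contains a pyramid with apex $R_1$. Its base projects onto a translate of $S_0/4$, and its vertical height is $(H-L(c))/2$. By \eqref{macb},
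\[
|M_g(P')|\ge\frac{1}{N+1}\,\frac{|S|}{(4N)^N}\,\frac{\Lambda\delta}{2}=4(N+1)\delta|S|\ge2|M_g(P)|>\Pi(g),
\]
a contradiction. The second inequality in \eqref{sep} follows in the same way from the pair $(y,\tilde y')$.

\emph{Step 3: iteration.} We may assume $|J(k)|<\infty$. Let $g_0:=k$ and $g_{j+1}:=g_j'$, stopping if $\Pi(g_j)=0$. The sets $J(g_j)$ decrease, so the corresponding open sets $T_j$ are disjoint subsets of $J(k)$. By \eqref{cost}, the convex function $g_\infty:=\sup_jg_j$ satisfies $|\{g_\infty\ne k\}|\le C_N|J(k)|$.

If the process does not stop, then $|S_j|\to0$ while the $\delta_j$ are bounded, and \eqref{macb} gives $\Pi(g_j)\to0$. In either case $\Pi(g_\infty)=0$. Therefore a point $b\in\Delta$ with $g_\infty(b)=k(b)$ must lie on the boundary of the convex set $\{g_\infty<\infty\}$. This boundary is negligible.
\end{proof}

A \emph{flat segment} of a function is a nondegenerate closed segment on which it is finite and affine. The next fact goes back to Larman \cite{L} (see also \cite{CD}); we include a short proof.

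\begin{lemma}\label{lem:ends}
Almost every point that lies on a flat segment of $k$ lies in the relative interior of one.
\end{lemma}

\begin{proof}
The exceptional set is Borel. If it is not negligible, it contains a compact set $A\subset\inte Q$ with $|A|>0$ and $\diam A\le r$, each point of which is an endpoint of a flat segment of length at least $2r$. Let $\{b_i\}$ be dense in $A$, with such segments $[b_i,\tau_i]$. Let $L_i\le k$ be affine and equal to $k$ on $[b_i,\tau_i]$. The slopes of the $L_i$ are bounded, because the midpoints of the segments stay in a compact subset of $\inte Q$. Hence $k_j:=\max_{i\le j}L_i\to k$ uniformly on $A$.

Discarding repeated $L_i$, the convex cells $C_i:=\{k_j=L_i\}$, $i\le j$, have disjoint interiors and contain $\tau_i$. So, for $0<t<1$, the set
\[
A_j:=\bigcup_{i\le j}\big((1-t)(A\cap C_i)+t\tau_i\big)
\]
has measure $(1-t)^N|A|$. Any cluster point of a sequence $x_j\in A_j$ has the form $(1-t)b+t\tau$, where $b\in A$, $|b-\tau|\ge r$, and $[b,\tau]$ is flat. Such a point is not in $A$. Thus $A_j\cap A=\emptyset$ for large $j$, and
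\[
|\{0<\dist(\cdot,A)\le t\diam Q\}|\ge(1-t)^N|A| .
\]
Letting $t\to0$ gives $|A|=0$, a contradiction.
\end{proof}

\subsection{The concave case}

\begin{proposition}\label{prop:concave}
If $\Omega$ is convex and $m$ is concave, then almost every $a\in\Omega$ is regular for a given $m$-pair $(u,v)$.
\end{proposition}

\begin{proof}
We argue by induction on $N$, the case $N=0$ being trivial. Fix a closed ball $B\subset\Omega$. By Lemma \ref{lem:ends} it suffices to treat two kinds of points $a\in\inte B$: those on no flat segment of $m|_B$, and those interior to one.

\emph{Step 1: points on no flat segment.} Let $Q:=B/2$, and let $k(b):=-m(2b)/2$ on $Q$ and $k:=+\infty$ elsewhere. The function $w(x):=\max_{b\in Q}\{u(x-b)-k(b)\}$ is bounded and semiconvex. Since $m(b+c)\ge-k(b)-k(c)$,
\begin{equation}\label{wbound}
u(y)-k(x-y)\le w(x)\le v(y')+k(y'-x)\qquad\text{for all }x,y,y'.
\end{equation}
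Let $0<\eta<|Q|$. By the theorems of Alexandrov, Egorov and Whitney, there are a closed set $G$ with $|\R^N\setminus G|<\eta$ and a function $\tilde w\in C^2(\R^N)$ such that
\begin{equation}\label{lusin}
w(x+h)-\tilde w(x+h)=o(|h|^2)\quad\text{as $h\to0$, locally uniformly for }x\in G .
\end{equation}
Define the bounded functions
\[
U(y):=\min_{x\in G}\{w(x)+k(x-y)\},\qquad V(y'):=\max_{x\in G}\{w(x)-k(y'-x)\}.
\]
By \eqref{wbound}, $u\le U$ and $V\le v$. Moreover the set $J(k)$ of Lemma \ref{lem:cover} does not meet $G$. So, for all $a=2b\in B$ outside a set of measure at most $2^NC_N\eta$,
\begin{equation}\label{UV}
u+m(a)\le U+m(a)\le V(\cdot+a)\le v(\cdot+a).
\end{equation}
As $\eta$ is arbitrary, it suffices to show that $a\in\inte B$ is regular if it satisfies \eqref{UV} and lies on no flat segment.

Let $z$ be a point with $u(z)+m(a)=v(z+a)$. Let $x(y)$ and $x'(y)$ be optimal points for $U(y)$ and $V(y+a)$. We claim that both tend to $z+b$ as $y\to z$. By \eqref{UV} we have $U(y)\to u(z)$, so a cluster point $x$ of $x(y)$ satisfies $w(x)+k(x-z)=u(z)$. Thus the two convex functions
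\[
y\mapsto w(x)+k(x-y),\qquad y\mapsto v(z+a)-m(z+a-y)
\]
touch $u$ from above at $z$. A subgradient $p$ of the semiconvex function $u$ at $z$ is then a subgradient of both. This means that $-p\in\partial k(x-z)\cap\partial k(b)$. Hence $k$ is affine on $[b,x-z]$, and so $x-z=b$. The claim for $x'(y)$ follows symmetrically from the semiconcavity of $v$.

By \eqref{wbound}, for all $h$,
\begin{align*}
u(y+h)&\le U(y)+w(x(y)+h)-w(x(y)),\\
v(y+a+h)&\ge V(y+a)+w(x'(y)+h)-w(x'(y)).
\end{align*}
Put $q:=\tilde w(\cdot+b)$, $\bar u:=u+m(a)-q$ and $\bar v:=v(\cdot+a)-q$. Let $\e>0$. We combine these two inequalities with \eqref{lusin}, \eqref{UV}, the claim, and the continuity of $\D^2\tilde w$. We find a neighborhood $O$ of $z$ and, for each $y\in O$, affine functions $L_y^\pm$ with
\[
L_y^+(y)\le L_y^-(y),\qquad \bar u\le L_y^++\e|\cdot-y|^2,\qquad \bar v\ge L_y^--\e|\cdot-y|^2\qquad\text{in }O .
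\]
Let $B'\subset O$ be an open ball of radius $r$. On $B'$, the concave function $\inf_{y\in B'}L_y^+$ lies below the convex function $\sup_{y\in B'}L_y^-$, and both are finite. So an affine function $L$ separates them, and $\bar u-4\e r^2\le L\le\bar v+4\e r^2$ in $B'$. Lemma \ref{lem:glue} now applies to $\bar u$ and $\bar v$. Adding $q$ gives \eqref{inter}.

\emph{Step 2: points interior to a flat segment.} It suffices to consider segments whose direction $\xi$ has $\xi_N\ne0$, since the other coordinates are treated alike. Write $x=(x',x_N)$ and set
\[
u_1(x):=\max_{c\in B}\Big\{u\Big(x-\frac c3\Big)+\frac{m(c)}3\Big\},\qquad
v_1(x):=\min_{c\in B}\Big\{v\Big(x+\frac c3\Big)-\frac{m(c)}3\Big\}.
\]
By concavity, $u_1(x)+m(a)/3\le v_1(x+a/3)$ for $a\in B$. Fix $a_N$ and $s$. Then $u_1(\cdot,s)$ and $v_1(\cdot,s+a_N/3)$ form a pair on $\R^{N-1}$ for the concave function $b'\mapsto m(3b',a_N)/3$. By induction, for almost every $a'$ there is $\psi_s\in C^2(\R^{N-1})$ with
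\begin{equation}\label{slice}
u_1(x',s)+\tfrac13m(a)\le\psi_s(x')\le v_1\big((x',s)+\tfrac13a\big)\qquad\text{for all }x'.
\end{equation}
For fixed $s$, the set of $a$ admitting such a $\psi_s$ is the projection of a closed subset of $B\times C^2(\R^{N-1})$. It is therefore analytic, and so Lebesgue measurable. By Fubini's theorem, almost every $a\in B$ admits $\psi_s$ for all rational $s$.

Take such an $a$, interior to a flat segment with direction $\xi$, and take $y_0\in\R^N$. Choose a rational $s$ close to $(y_0+a/3)_N$. For $y$ near $y_0$, define the small number $t=t(y)$ by requiring that $x:=y+(a+t\xi)/3$ has $x_N=s$. Then
\[
u(y)+\tfrac13m(a+t\xi)\le u_1(x),\qquad v_1\big(x+\tfrac13a\big)\le v(y+a)-\tfrac13m(a-t\xi).
\]
Since $m(a+t\xi)+m(a-t\xi)=2m(a)$, \eqref{slice} gives
\[
u(y)+m(a)\le\psi_s(x')+\tfrac13m(a-t\xi)\le v(y+a).
\]
The middle term is a $C^2$ function of $y$, because $x'$ and $m(a-t\xi)$ are affine in $y$. Hence $a$ is regular.
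\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:inter}]
We use induction on $N$, starting again from $N=0$. We may assume that $\Omega$ is a ball, and we have to find one point that is regular for all the pairs. If $m$ is concave, this follows from Proposition \ref{prop:concave}.

Otherwise $m$ falls strictly below one of its chords. After a rotation, there are $p\in\R$, $\delta>0$, an interval $[t_1,t_2]$ and a ball $\Omega'\subseteq\R^{N-1}$, with $\Omega'\times[t_1,t_2]\subset\Omega$, such that for every $a'\in\Omega'$ the minimum
\[
\mu(a'):=\min_{t_1\le t\le t_2}\{m(a',t)-pt\}
\]
is attained in $I:=(t_1+2\delta,t_2-2\delta)$. The function $\mu$ is continuous. For each given pair $(u,v)$ and all rational $s,\sigma$ with $\sigma-s\in I$, set
\[
u_{s,\sigma}(y'):=\max_{|t-s|\le\delta}\{u(y',t)-pt\},\qquad
v_{s,\sigma}(y'):=\min_{|t-\sigma|\le\delta}\{v(y',t)-pt\}.
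\]
These are countably many $\mu$-pairs. By induction, some $a'\in\Omega'$ is regular for all of them, with interposed functions $\psi_{s,\sigma}$. Let $a_N\in I$ attain the minimum $\mu(a')$, and let $a:=(a',a_N)$. Then $m(a)=\mu(a')+pa_N$, and
\[
u(y)+m(a)\le\psi_{s,\sigma}(y')+p(y_N+a_N)\le v(y+a)
\]
whenever $|y_N-s|<\delta$ and $|y_N+a_N-\sigma|<\delta$. These open sets cover $\R^N$, so $a$ is regular for every given pair.
\end{proof}

\section{The comparison principle}\label{sec:CP}

\begin{theorem}\label{thm:CP}
Let $(\ell,\beta)=(2,0)$. Then every nonlocal curvature satisfies the comparison principle. In particular, if it satisfies {\rm(B)}, then \eqref{eq} has exactly one solution for every $u_0$.
\end{theorem}

\begin{proof}
The last statement follows from the first and Theorem \ref{thm:known}. Let $u$ be a subsolution and $v$ a supersolution with $u(\cdot,0)\le v(\cdot,0)$. Suppose that $u(\bar z)>v(\bar z)$ at some $\bar z=(\bar x,\bar t)$. Fix $T>\bar t$ and $\pi(t):=\eta/(T-t)$, with $\eta>0$ so small that $\delta:=u(\bar z)-v(\bar z)-\pi(\bar t)>0$.

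\emph{Step 1: regularization.} Let $M$ be larger than $\sup u$ and $\sup(-v)$. For $z\in\R^{d+1}$ define
\begin{align*}
U(z)&:=\max\Big\{-M,\ \max_{z_1\in\Rd\times[0,T)}\big[u(z_1)-\pi(t_1)-\e^{-1}|z-z_1|^2\big]\Big\},\\
V(z)&:=\min\Big\{M,\ \min_{z_2\in\Rd\times[0,T+1]}\big[v(z_2)+\e^{-1}|z-z_2|^2\big]\Big\},
\end{align*}
where $z_i=(x_i,t_i)$. Let $m(a):=\inf_z\{V(z+a)-U(z)\}$ for $a\in\R^{d+1}$. Then $(U,V)$ is an $m$-pair, $m$ is Lipschitz and semiconcave, and $m(0)\le-\delta$. We choose $\e$ small, and then $r$ so small that $m(a)<-\delta/2$ for $|a|<r$.

Suppose that $|a|<r$ and $V(z+a)-U(z)<-\delta/2$. The truncations at $\pm M$ are then inactive. The optimal points $z_1$ for $U(z)$ and $z_2$ for $V(z+a)$ satisfy
\[
v(z_2)<u(z_1)-\delta/2,\qquad |z_1-z_2|\le r+C\sqrt\e .
\]
By the observation after Lemma \ref{lem:balls}, $u(z_1)\le v(z_2)$ if both $|x_1|$ and $|x_2|$ are large. So $z_1$ and $z_2$ stay in a fixed bounded set. By semicontinuity and the initial condition, $t_1,t_2>0$ when $\e$ and $r$ are small; also $t_2<T+1$. In particular, $m(a)$ is attained on a nonempty compact set, whose points we call \emph{contact points}. If $z_0$ is one of them, then
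\begin{equation}\label{transfer}
\begin{aligned}
u(z_1+h)-u(z_1)&\le U(z_0+h)-U(z_0)+\pi(t_1+s)-\pi(t_1),\\
v(z_2+h)-v(z_2)&\ge V(z_0+a+h)-V(z_0+a),
\end{aligned}
\end{equation}
for all $h=(y,s)$ with $y\in\Rd$ and $|s|$ small.

\emph{Step 2: the spatial gradient of $m$ cannot vanish almost everywhere in $B_r$.} If it does, then $m(y,0)=m(0)$ for $|y|<r$. Take a contact point for $a=0$. By \eqref{transfer} and the definition of $m$, for small $s>0$,
\[
\inf_{B_{r/2}(x_2)}v(\cdot,t_2-s)-v(z_2)\ \ge\ \sup_{B_{r/2}(x_1)}u(\cdot,t_1-s)-u(z_1)+\pi(t_1)-\pi(t_1-s).
\]
By Lemma \ref{lem:balls}(a), for small $s$ the supremum is at least $u(z_1)$ and the infimum is at most $v(z_2)$. This contradicts $\pi'>0$.

\emph{Step 3: a common test function.} By Step 2, $m$ is differentiable with nonzero spatial gradient at some $a_0\in B_r$. Theorem \ref{thm:inter} provides $a\in B_r$, as close to $a_0$ as we wish, and $\ffi\in C^2(\R^{d+1})$ with
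\[
U+m(a)\le\ffi\le V(\cdot+a).
\]
At a contact point $z$, the semiconvex function $U$ is differentiable and has the same space-time gradient as $\ffi$. Since $m(a+h)\le V(z+a)-U(z-h)$, this gradient is a supergradient of $m$ at $a$. The superdifferential of $m$ is upper semicontinuous. So we can choose $a$ in such a way that the spatial gradient $\D\ffi$ is nonzero at every contact point.

\emph{Step 4: a common test set.} Fix a contact point $z_0=(x_0,t_0)$. Let $\ffi_0:=\ffi(\cdot,t_0)-\ffi(z_0)$ and
\[
A:=\{x:\ U(x,t_0)\ge U(z_0)\},\qquad A':=\{x:\ V((x,t_0)+a)\le V(z_0+a)\}.
\]
Then $\ffi_0\ge0$ on $A$ and $\ffi_0\le0$ on $A'$. Each of these closed sets is bounded or has bounded complement. If $x\in A\cap A'$, then $(x,t_0)$ is a contact point. So $A\cap A'$ has a compact neighborhood $O$ on which $\D\ffi_0\ne0$.

Choose smooth functions as follows:
\begin{itemize}
\item $\chi_0\ge0$ has compact support and equals $1$ near $O$;
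\item $\chi\ge0$ vanishes exactly on $O$ and equals $1$ outside a compact set;
\item $\psi$ is positive on $A\setminus\inte O$, negative on $A'\setminus\inte O$, and a nonzero constant outside a compact set.
\end{itemize}
The function $g_0:=\chi_0\ffi_0+\chi\psi$ agrees with $\ffi_0$ to first order on $O$. It is positive on $A\setminus O$ and negative on $A'\setminus O$. Hence the compact set $\Sigma:=\{g_0=0,\ \D g_0=0\}$ does not meet $O\cup A\cup A'$.

Let $\theta$ be a cutoff, equal to $1$ near $\Sigma$ and supported away from $O\cup A\cup A'$. Put $g(x):=g_0(x)-\theta(x)(\sigma+p\cdot x)$. If $(\sigma,p)$ is small, any critical zero $x$ of $g$ lies near $\Sigma$, and therefore $(\sigma,p)=(g_0-x\cdot\D g_0,\D g_0)(x)$. The image of this $C^1$ map from $\Rd$ to $\R^{d+1}$ is negligible. So we can choose $(\sigma,p)$ such that $0$ is a regular value of $g$. We still have $g=\ffi_0$ near $x_0$, $A\subseteq\{g\ge0\}$ and $A'\subseteq\{g\le0\}$.

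\emph{Step 5: conclusion.} By \eqref{transfer}, the function $h\mapsto u(z_1+h)-\ffi(z_0+h)-\pi(t_1+s)$ has a local maximum at $h=0$. Also $\{u(\cdot,t_1)\ge u(z_1)\}\subseteq A+x_1-x_0$. Lemma \ref{lem:test} and (T) give
\[
\ffi_t(z_0)+\pi'(t_1)+|\D\ffi(z_0)|\,\HH(x_0,\{g\ge0\})\le0 .
\]
The same argument, applied to $-v$, $-\ffi$, $-g$ and $\widehat\HH$, gives
\[
\ffi_t(z_0)+|\D\ffi(z_0)|\,\HH(x_0,\{g\ge0\})\ge0 .
\]
This contradicts $\pi'(t_1)>0$.
\end{proof}

\section{Convergence of nonlocal curvature flows}\label{sec:stab}

\begin{theorem}\label{thm:stab}
Let $\HH^n\to\HH^\infty$ be nonlocal curvatures, where $\HH^\infty$ satisfies {\rm(B)}. If $(\ell,\beta)\ne(2,0)$, assume also that $\HH^\infty$ satisfies {\rm(C')}, or just the comparison principle. Let $u^n$ be any solutions of \eqref{eq} for $\HH^n$, with the same initial datum $u_0$. Then, for every $T>0$, the functions $u^n$ converge uniformly on $\Rd\times[0,T]$ to the unique solution $u^\infty$ of \eqref{eq} for $\HH^\infty$.
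\end{theorem}

\begin{proof}
By Theorems \ref{thm:known} and \ref{thm:CP}, $\HH^\infty$ satisfies the comparison principle in every case. The convergence of the curvatures implies that $\oc^n\to\oc^\infty$ and $\uc^n\to\uc^\infty$ locally uniformly on $(0,\infty)$. Also $|u^n|\le\sup|u_0|$ by Lemma \ref{lem:balls}. Define
\[
\overline u(z):=\limsup_{n\to\infty,\ z'\to z}u^n(z'),\qquad \underline u(z):=\liminf_{n\to\infty,\ z'\to z}u^n(z').
\]

Let $u_0=C_0$ outside $B_R$, with $R\ge1$. Let $\rho(t):=Re^{(K+1)t}$, where $K$ is the constant in (B) for $\HH^\infty$. Given $T$, we have $\rho'>-\uc^n(\rho)$ on $[0,T+1]$ for large $n$. By Lemma \ref{lem:balls}(b),
\begin{equation}\label{supp}
u^n(x,t)=C_0\qquad\text{for }|x|>\rho(T),\ t\le T,\text{ and large }n .
\end{equation}
Hence $\overline u$ and $\underline u$ are constant outside a compact set.

Next, suppose that $u_0\le\lambda$ in $B_{2r}(x_0)$, and let $C>\max\{0,\sup_n\oc^n(r)\}$. Lemma \ref{lem:balls}(a), with radius $2r-Ct$, gives $u^n\le\lambda$ in $B_r(x_0)\times[0,r/C)$. Thus $\overline u(\cdot,0)\le u_0$. Likewise $\underline u(\cdot,0)\ge u_0$.

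We now show that $\overline u$ is a subsolution for $\HH^\infty$. Suppose that $\rho'<-\oc^\infty(\rho)$ on $[t_0,t_1]$ and that $\overline u(\cdot,t_0)\le\lambda$ in $B_{\rho(t_0)}(x_0)$. For small $\e$ and large $n$, Lemma \ref{lem:balls}(a) applies to $(u^n)^*$, with radius $\rho-\e$ and level $\lambda+\e$. Passing to the limit, $\overline u$ has property (a) for $\oc^\infty$. By the converse part of that lemma, it satisfies (i).

For (ii), let $\overline u-\ffi$ be maximal at $z=(x,t)$, where $\ffi(z)$ is a regular value of $\ffi(\cdot,t)$. With $q$ as in the proof of Lemma \ref{lem:test} and $\delta>0$ small, put $\psi(y,s):=\ffi(y,s)+\delta q(y)+(s-t)^2$. The maximum of $\overline u-\psi$ at $z$ is strict. In view of \eqref{supp}, along a subsequence $(u^n)^*-\psi$ attains its maximum at points $z_n=(x_n,t_n)\to z$. The values $\psi(z_n)$ are regular for large $n$, and
\[
E_n:=\{\psi(\cdot,t_n)\ge\psi(z_n)\}\to\{\psi(\cdot,t)\ge\psi(z)\}\quad\text{in }\Reg .
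\]
We have $\psi_t(z_n)+|\D\psi(z_n)|\HH^n(x_n,E_n)\le0$. Letting $n\to\infty$, and then $\delta\to0$ by (C), we obtain (ii).

Since $\widehat\HH^n\to\widehat\HH^\infty$, the same argument shows that $\underline u$ is a supersolution. The comparison principle gives $\overline u\le\underline u$. So the two relaxed limits coincide with the unique solution $u^\infty$, and $u^n\to u^\infty$ locally uniformly. By \eqref{supp} the convergence is uniform on $\Rd\times[0,T]$.
\end{proof}

\begin{remark}
The solutions $u^n$ exist as soon as each $\HH^n$ satisfies (B), with a constant that may depend on $n$. Theorem \ref{thm:stab} contains \cite[Theorem 3.2]{CDNP}, because (UB) implies (B) for the limit. Since (S) is not required, it also covers forced motions $\HH^n+c_n$ with a real constant $c_n\neq0$, which violate (S) when $\HH^n$ satisfies it.
\end{remark}

\section{Counterexamples in higher regularity}\label{sec:counter}

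In this section $(\ell,\beta)\ne(2,0)$. Thus the sets in $\Reg$ are of class $C^{2,\alpha}$ for some $\alpha>0$.

\begin{theorem}\label{thm:counter}
There are a nonlocal curvature $\HH$, with $|\HH|\le1$ and satisfying {\rm(B)} and {\rm(S)}, and a compactly supported Lipschitz function $u_0$, such that:
\begin{itemize}
\item[(1)] problem \eqref{eq} has infinitely many Lipschitz solutions;
\item[(2)] there are nonlocal curvatures $\HH^n\to\HH$, satisfying {\rm(C')}, {\rm(S)} and {\rm(UB)}, whose solutions with initial datum $u_0$ do not converge pointwise.
\end{itemize}
\end{theorem}

The proof uses a convex body for which interposition fails at every boundary point.

\begin{lemma}\label{lem:body}
There is a convex body $W\subset\Rd$ with the following property. If $W_1$ and $W_2$ are images of $W$ under positive dilations and translations, and $x\in\partial W_1\cap\partial W_2$, then no $E\in\Reg$ satisfies $W_1\subseteq E\subseteq W_2$.
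\end{lemma}

\begin{proof}
Convex bodies with nonempty interior form a Baire space for the Hausdorff distance. Let $\mathcal A_j$ be the set of bodies $W$ having a point $\xi\in\partial W$ and a unit vector $e$ with
\[
\dist(\xi+te,W)\le j|t|^{2+1/j}\qquad\text{for }|t|\le1/j .
\]
Let $\mathcal B_j$ be the set of bodies having a boundary point at which they are touched from inside by a ball of radius $1/j$, and from outside by an enclosing ball of radius $j$. These sets are closed. The set $\mathcal A_j$ contains no smooth body with positive curvature, and $\mathcal B_j$ contains no polytope. So all of them are nowhere dense, and we can choose $W$ outside their union. This $W$ is strictly convex, since a body with a segment in its boundary belongs to some $\mathcal A_j$.

Suppose that $W_1\subseteq E\subseteq W_2$. The tangent plane of $E$ at $x$ supports both $W_1$ and $W_2$. By strict convexity, $x$ corresponds to the same point $\xi\in\partial W$ in the two copies. The second fundamental form of $E$ at $x$ is nonnegative. If it vanishes in a tangent direction $e$, then
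\[
\dist(x+te,W_2)\le\dist(x+te,E)=O(|t|^{2+\alpha}),
\]
and $W$ belongs to some $\mathcal A_j$. If it is positive definite, then $W_2$ has an interior tangent ball at $x$. Moreover $W_1$ lies in a tangent ball near $x$, and hence, by convexity, entirely in a larger one. So $W$ belongs to some $\mathcal B_j$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Normalize $W$ so that $0\in\inte W$ and $W\subset B_1$. Consider the compact family
\[
\mathcal W_x:=\{x+\lambda(W-\xi):\ 1\le\lambda\le3,\ \xi\in\partial W\}.
\]
For bounded $E\in\Reg$ and $x\in\partial E$, put
\[
p(x,E):=\min_{W'\in\mathcal W_x}\max_{y\in W'}\dist(y,E),\qquad
q(x,E):=\min_{W'\in\mathcal W_x}\max_{y\in E}\dist(y,W').
\]
Both are $1$-Lipschitz functions of $E-x$ for the Hausdorff distance. With respect to inclusion, $p$ is nonincreasing and $q$ is nondecreasing. By Lemma \ref{lem:body}, $p+q>0$. For $s,s'\ge0$ and bounded $E$, define
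\[
\HH_{s,s'}(x,E):=\frac{p+s}{p+q+s+s'}\in[0,1].
\]
We extend $\HH_{s,s'}$ to unbounded sets by (S), so that it is nonpositive on them. Properties (M), (T) and (C) follow, and $0\le\uc\le\oc\le1$. If $s+s'>0$, the quotient is a Lipschitz function of $(p,q)$, so (C') holds as well. Finally, $\HH_{s,s'}\to\HH:=\HH_{0,0}$ as $s,s'\to0$.

Let $\|\cdot\|_W$ be the gauge of $W$, and let $\theta(r):=\min\{1,(3-r)^+\}$. For $0\le\kappa\le1$ set
\[
\sigma(t):=\kappa(1-e^{-t}),\qquad u_\kappa(x,t):=\theta\big(\|x\|_W+\sigma(t)\big).
\]
All these functions have the initial datum $u_0=\theta(\|\cdot\|_W)$.

Let $u_\kappa-\ffi$ have a maximum or a minimum at $z=(x,t)$, and put $\lambda:=\|x\|_W$. If $\lambda+\sigma(t)\notin[2,3]$, then $u_\kappa$ is locally constant and $\ffi_t(z)=|\D\ffi(z)|=0$. Otherwise $\lambda\in[1,3]$, so that $\lambda W\in\mathcal W_x$. The function $u_\kappa$ is constant along the curve $\tau\mapsto\big((\lambda+\sigma(t)-\sigma(\tau))x/\lambda,\tau\big)$. Therefore
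\begin{equation}\label{speed}
\ffi_t(z)=\sigma'(t)\,\D\ffi(z)\cdot x/\lambda,\qquad |\ffi_t(z)|\le\kappa|\D\ffi(z)| .
\end{equation}
This proves (i) for both sub- and supersolutions. Suppose now that $\ffi(z)$ is a regular value, and let $E:=\{\ffi(\cdot,t)\ge\ffi(z)\}$.

At a maximum we have $\lambda W\subseteq E$. Hence $\D\ffi(z)\cdot x\le0$, and $\ffi_t(z)\le0$ by \eqref{speed}. Moreover either $E$ is unbounded or $p(x,E)=0$, so $\HH_{0,s'}(x,E)\le0$. Thus every $u_\kappa$ is a subsolution for every $\HH_{0,s'}$.

At a minimum we have $E\subseteq\lambda W$, so $q(x,E)=0$. Hence $\HH_{s,0}(x,E)=1$ and $\HH_{0,s'}(x,E)\ge0$. By \eqref{speed}, every $u_\kappa$ is a supersolution for every $\HH_{s,0}$. For $\kappa=0$, the stationary function $u_0$ is also a supersolution for every $\HH_{0,s'}$.

Taking $s=s'=0$ shows that all the $u_\kappa$ solve \eqref{eq} for $\HH$. This proves (1). For (2), let $\HH^n:=\HH_{0,1/n}$ for even $n$ and $\HH^n:=\HH_{1/n,0}$ for odd $n$. By Theorem \ref{thm:known}, the corresponding solutions satisfy $u^n=u_0$ for even $n$ and $u^n\le u_1$ for odd $n$. Since $u_1(x,t)<u_0(x)$ when $t>0$ and $2<\|x\|_W<3$, the sequence $u^n$ does not converge.
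\end{proof}

\end{document}
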